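\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}

\title{On linearity of Coxeter groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Coxeter groups of finite rank are known to be linear, whereas those of infinite rank may or may not be.
In this paper, we determine which of them are linear in characteristic zero, provided that the finite labels are bounded outside a graph of finite density.
Such a group is linear if and only if the finite subsets of its generating set admit Gram matrices of bounded rank; if it is countable, it is then a discrete reflection group in finite dimension.
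For right-angled Coxeter and Artin groups we give criteria in every characteristic.
As an application, all the Coxeter groups defined on a given graph are linear if and only if the graph has finite density.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set, not necessarily finite, and let $m \colon S \times S \to \{1,2,\dots,\infty\}$ be a symmetric function which takes the value $1$ exactly on the diagonal.
The group
\[
W=\langle S \mid (st)^{m(s,t)}=1 \mbox{ whenever } m(s,t)<\infty \rangle
\]
is called a \emph{Coxeter group}, the pair $(W,S)$ a \emph{Coxeter system}, the numbers $m(s,t)$ its \emph{labels}, and $|S|$ its \emph{rank}.
By a theorem of Tits \cite{Bou}, $W$ acts faithfully on a real vector space with a basis indexed by $S$.
In particular, every Coxeter group of finite rank is \emph{linear}, that is, it embeds in $\GL_n(K)$ for some integer $n$ and some field $K$.
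Vinberg \cite{Vin} extended this to a theory of discrete linear groups generated by reflections.
The linearity of finitely generated right-angled Artin groups was proved by Humphries \cite{Hum}; see also \cite{HW,DJ}, and \cite{BN} for graph products over finite graphs.

In infinite rank, Tits' representation gives no information on linearity, and both possibilities occur.
The group of finitary permutations of an infinite set is a Coxeter group which is not linear.
On the other hand, many linear Coxeter groups of infinite rank appear in nature, such as the reflection group of the even unimodular Lorentzian lattice of rank $26$ \cite{Con}, and the reflection parts of many centralizers in Coxeter groups of finite rank \cite{Bri}.
This leads to the problem of reading off from the labels whether a Coxeter group is linear.
By Mal'cev's local theorem, it is the same as a problem on groups of finite rank, namely to decide which families of them have faithful representations of bounded dimension.
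Representations of small dimension have been constructed for particular right-angled Artin groups (see e.g., \cite{Wan}), but to our knowledge no general criterion has been available, even in the right-angled case.

The aim of this paper is to give such a criterion.
Call a real symmetric matrix $B$ indexed by $S$ a \emph{Gram matrix} for $S$ if $B(s,t)=-\cos(\pi/m(s,t))$ for $m(s,t)<\infty$ and $B(s,t) \leq -1$ for $m(s,t)=\infty$.
A Gram matrix of finite rank yields a faithful representation of finite dimension by the method of Tits and Vinberg.
We show that, conversely, an arbitrary faithful representation, in which the generators need not act as reflections, can be converted into a Gram matrix of finite rank:
\begin{quote}
\textbf{Main Theorem (in a special case).}
Suppose that $S$ is countable and that only finitely many different labels occur.
Then $W$ is linear in characteristic zero if and only if $S$ has a Gram matrix of finite rank.
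In this case, $W$ is isomorphic to a discrete subgroup of some $\GL_n(\mathbb{R})$ in which the elements of $S$ are reflections.
\end{quote}
This covers all the countable right-angled and crystallographic Coxeter groups.
The proof also shows that linearity is a condition on pairs of generators: it suffices to have a representation of finite dimension in which every product $st$ has the correct order.
The point is that matrices of finite rank form an algebra under the entrywise product.
Hence any polynomial in the entries of $\rho(s)$ and $\rho(t)$ has finite rank as a matrix indexed by $s$ and $t$, and the required cosines can be interpolated by such a polynomial.

The main theorem (Theorem \ref{thm:main}) allows $S$ to be uncountable, and allows unbounded labels on a sparse set of pairs.
Some restriction on the labels is necessary, as a counterexample will show; we do not obtain a criterion without it.
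In positive characteristic we treat the right-angled Coxeter and Artin groups only, and for these the answer is complete (Theorem \ref{thm:RA}).
We also determine the graphs which force linearity whatever the labels on their edges are (Theorem \ref{thm:density}).
For instance, the single group $\GL_{72}(\mathbb{Z})$ contains the right-angled Coxeter and Artin groups of all countable planar graphs.

The contents of the remaining sections are as follows.
Section \ref{sec:defs} fixes the terminology, and Section \ref{sec:known} collects the known results that we need.
The main results are stated in Section \ref{sec:results}, together with some examples.
Theorem \ref{thm:main} is proved in two steps: Section \ref{sec:general} contains constructions which need no assumption on the labels, and Section \ref{sec:special} uses the assumption to finish the proof.
Sections \ref{sec:RA} and \ref{sec:density} prove the other two theorems.
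The counterexample is given in Section \ref{sec:counter}.

\section{Coxeter groups and kernels}
\label{sec:defs}

For the basic facts on Coxeter groups, we refer to \cite{BB,Bou}.

\subsection{Basic notions}

Let $(W,S)$ be a Coxeter system.
The order of $st$ in $W$ is $m(s,t)$, and for $I \subseteq S$ the subgroup $W_I:=\langle I \rangle$ is a Coxeter group with generating set $I$.
The \emph{presentation graph} of $(W,S)$ has vertex set $S$, and two distinct vertices $s,t$ are adjacent if and only if $m(s,t)<\infty$.
A group is \emph{linear in characteristic $p$}, where $p$ is zero or a prime, if it embeds in $\GL_n(K)$ for some $n<\infty$ and some field $K$ of characteristic $p$.
A \emph{reflection} of a real vector space is a linear involution which fixes a hyperplane pointwise.
We say that $W$ is a \emph{discrete reflection group in dimension $n$} if it has a faithful representation in $\GL_n(\mathbb{R})$ which has discrete image and sends each element of $S$ to a reflection.

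All graphs are simple.
For a graph $\Gamma$ with vertex set $V$, let $E(\Gamma) \subseteq V \times V$ be the set of ordered pairs of adjacent vertices, and put
\[
E^{+}(\Gamma):=E(\Gamma) \cup \{(v,v) \mid v \in V\} \enspace.
\]
The \emph{density} of $\Gamma$ is the supremum, over its nonempty finite subgraphs, of the number of edges divided by the number of vertices.
For example, planar graphs have density at most $3$.

\subsection{Right-angled groups}

The \emph{graph product} over $\Gamma$ of groups $G_v$ ($v \in V$) is the quotient of their free product by the relations $[G_v,G_w]=1$ for $(v,w) \in E(\Gamma)$.
If every $G_v$ has order $2$, it is the \emph{right-angled Coxeter group} $W_\Gamma$.
If every $G_v$ is infinite cyclic, it is the \emph{right-angled Artin group} $A_\Gamma$.
In both cases we denote a fixed generator of $G_v$ by $v$.
Two generators $v,w$ commute if and only if $(v,w) \in E^{+}(\Gamma)$, and in $A_\Gamma$ the same holds for their nontrivial powers.

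Two vertices are \emph{twins} if they have the same closed neighbourhood.
This is an equivalence relation, whose classes span complete subgraphs.
Let $\overline{\Gamma}$ be the subgraph induced on a set of representatives.
Then $A_\Gamma$ is a graph product of free abelian groups over $\overline{\Gamma}$.

\subsection{Kernels of finite rank}
\label{sec:kernels}

A \emph{kernel} on a set $X$ over a field $K$ is a function $f \colon X \times X \to K$, that is, a matrix indexed by $X$.
Its \emph{rank} is the dimension of the span of its rows.
Thus $\rk f \leq r$ if and only if $f(x,y)=\sum_{i=1}^{r}a_i(x)b_i(y)$ for some functions $a_i,b_i \colon X \to K$.
Products of kernels are always taken entrywise.
We have
\[
\rk(f+g) \leq \rk f+\rk g \,,\qquad \rk(fg) \leq \rk f \cdot \rk g \enspace.
\]
Moreover, if $z \colon X \to K^k$ is any map and $P$ is a polynomial of degree $\delta$ on $K^k \times K^k$, then expansion in the monomials of the first $k$ variables gives
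\begin{equation}
\label{eq:poly}
\rk \bigl( P(z(x),z(y)) \bigr)_{x,y \in X} \leq \binom{k+\delta}{k} \enspace.
\end{equation}
We call a subset of $X \times X$ \emph{$p$-algebraic} if it is the zero set of a kernel of finite rank over some field of characteristic $p$.
(For finite graphs, the least rank of a matrix with prescribed zeros is a classical invariant; see e.g., \cite{Hae}.)

\section{Known results}
\label{sec:known}

Let $B$ be a Gram matrix for $S$, as defined in Section \ref{sec:intro}; note that $B(s,s)=1$.
We regard $B$ as a bilinear form on the real vector space $U$ with basis $\{\alpha_s \mid s \in S\}$.
The following fact is usually stated for finite $S$, and the general case follows by passing to finite subsets.
\begin{prop}[{\cite{Vin}; see also \cite[Section 4.2]{BB}}]
\label{prop:roots}
The formula $s \cdot u=u-2B(\alpha_s,u)\alpha_s$ defines an action of $W$ on $U$.
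For every $w \neq 1$ in $W$, there is an $s \in S$ such that $w \cdot \alpha_s$ is a linear combination of the $\alpha_t$ with nonpositive coefficients.
\end{prop}

The next lemma is a case of Mal'cev's local theorem; one takes an ultraproduct of the given representations.
\begin{lem}[\cite{Mal}]
\label{lem:Malcev}
Fix $n$ and $p$.
If, for every finite $I \subseteq S$, the group $W_I$ embeds in $\GL_n$ over some field of characteristic $p$, then so does $W$.
\end{lem}

The \emph{zero pattern} of polynomials $P_1,\dots,P_k$ at a point $z$ is the set of indices $i$ with $P_i(z)=0$.
\begin{thm}[\cite{RBG}]
\label{thm:RBG}
Over any field, $k$ polynomials of degree at most $\delta$ in $\nu$ variables have at most $\binom{k\delta+\nu}{\nu}$ different zero patterns.
\end{thm}

We also recall two standard properties of sparse graphs:
\begin{lem}
\label{lem:orientation}
Let $\Gamma$ have density at most an integer $d$.
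Then its edges can be oriented so that at most $d$ edges leave each vertex, and its vertices have a proper colouring with $2d+1$ colours.
\end{lem}
\begin{proof}
By compactness we may assume that $\Gamma$ is finite.
Take $d$ copies of each vertex.
Hall's theorem assigns to the edges, injectively, copies of their endpoints, and this gives the orientation.
The colouring is found by induction, since every nonempty subgraph has a vertex of degree at most $2d$.
\end{proof}

\section{Main results}
\label{sec:results}

For an integer $M \geq 1$, let $\Gamma_{>M}$ be the graph on $S$ whose edges are the pairs $\{s,t\}$ with $M<m(s,t)<\infty$.
We say that $(W,S)$ is \emph{almost bounded} if $\Gamma_{>M}$ has finite density for some $M$.
This holds in particular if only finitely many different labels occur.
\begin{thm}
\label{thm:main}
For an almost bounded Coxeter system $(W,S)$, the following conditions are equivalent:
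\begin{enumerate}
\item \label{it:linear}
$W$ is linear in characteristic zero.
\item \label{it:pairs}
There is a representation $\rho \colon W \to \GL_n(K)$, with $n<\infty$ and $K$ of characteristic zero, such that $\rho(st)$ has order $m(s,t)$ for all $s,t \in S$.
\item \label{it:local}
There is an integer $r$ such that every finite subset of $S$ has a Gram matrix of rank at most $r$.
\end{enumerate}
If $S$ is countable, then they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item \label{it:Gram}
$S$ has a Gram matrix of finite rank.
\item \label{it:discrete}
$W$ is a discrete reflection group in some finite dimension.
\end{enumerate}
\end{thm}
The proof bounds $r$ in terms of $n$, $M$ and the density of $\Gamma_{>M}$ alone.
Hence the theorem also has content in finite rank: once a bound on the finite labels is fixed, the least dimension of a faithful representation in characteristic zero and the least rank of a Gram matrix are bounded in terms of each other.
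\begin{cor}
\label{cor:2spherical}
If all the labels are at most a fixed integer, then $W$ is linear in characteristic zero only if $S$ is finite.
\end{cor}
\begin{proof}
The Gram matrix $B$ is unique and takes finitely many values.
If $W$ is linear in characteristic zero, then $B$ has finite rank by condition \ref{it:local}.
A row of $B$ is then determined by its entries in finitely many fixed columns, so there are only finitely many different rows.
But the rows are pairwise different, since $B(s,s)=1$ and $B(t,s) \leq 0$ for $t \neq s$.
\end{proof}

For right-angled groups, we have the following result over all fields:
\begin{thm}
\label{thm:RA}
Let $\Gamma$ be any graph, and let $p$ be zero or a prime.
\begin{enumerate}
\item For $p \neq 2$, the group $W_\Gamma$ is linear in characteristic $p$ if and only if $E(\Gamma)$ is $p$-algebraic.
It is linear in characteristic $2$ if and only if $E^{+}(\Gamma)$ is $2$-algebraic.
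\item For $p \neq 0$, the group $A_\Gamma$ is linear in characteristic $p$ if and only if $E(\overline{\Gamma})$ is $p$-algebraic.
It is linear in characteristic $0$ if and only if $E^{+}(\Gamma)$ is $0$-algebraic.
\item In characteristic zero, let $n$ be the least dimension of a faithful representation of $A_\Gamma$, and $r$ the least rank of a kernel with zero set $E^{+}(\Gamma)$.
Then $\sqrt{r} \leq n \leq r+2$.
\end{enumerate}
\end{thm}

The last theorem involves no assumption on the labels:
\begin{thm}
\label{thm:density}
Let $\Gamma$ be a graph.
Then all the Coxeter groups with presentation graph $\Gamma$ are linear if and only if $\Gamma$ has finite density.
More precisely:
\begin{enumerate}
\item \label{it:sparse}
Suppose that $\Gamma$ is countable and has density at most an integer $d$.
Then every Coxeter group with presentation graph $\Gamma$ is a discrete reflection group in dimension at most $6(d+1)^2+1$.
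Moreover, $W_\Gamma$ and $A_\Gamma$ embed in $\GL_N(\mathbb{Z})$ for $N=2(d+1)(2d+3)$.
\item \label{it:dense}
If $\Gamma$ has infinite density, then its edges can be labelled by $2$ and $3$ so that the resulting Coxeter group is not linear over any field.
\end{enumerate}
\end{thm}

We illustrate the results by two examples.
The first one shows that a linear Coxeter group can be far from residually finite.
\begin{exmp}
Start with a set $S_0$ of three generators.
To obtain $S_{k+1}$ from $S_k$, add for each ordered triple $(s,t,v)$ of distinct elements of $S_k$ two generators $u,u'$ with
\[
m(u,s)=m(u',s)=m(u,v)=2 \,,\qquad m(u,t)=m(u',t)=m(u',v)=3 \enspace.
\]
Let $S=\bigcup_k S_k$, and let all other pairs of distinct generators have label $\infty$.
The presentation graph has density at most $3$, so $W$ is a discrete reflection group in dimension at most $97$.
In a finite quotient of $W$, two distinct generators $s,t$ have the same image $x$.
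For any third generator $v$, the relations force first $u$ and $u'$, and then $v$, to have image $x$.
Hence every finite quotient of $W$ has order at most $2$.
\end{exmp}
The second one shows that the characteristic matters.
\begin{exmp}
Let $p$ be a prime, and let $\Gamma$ be the incidence graph of the points and lines of the projective plane over $\overline{\mathbb{F}}_p$.
Pair a point and a line by means of fixed homogeneous coordinates, and give the value $1$ to two points and to two lines.
This kernel has finite rank and zero set $E(\Gamma)$.
By Theorem \ref{thm:RA} and Lemma \ref{lem:ef} below, $W_\Gamma$ and $A_\Gamma$ are linear in characteristic $p$.

Neither is linear in characteristic zero.
Otherwise there would be a complex kernel $g$ of finite rank which vanishes on a point and a line exactly when they are incident.
By \cite{APPRS}, any two finite families of vectors in $\mathbb{R}^k$ have subfamilies, each of proportion at least $2^{-k-1}$, between which the scalar products are all nonnegative or all negative.
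Apply this to the real kernel $-|g|^2$ on a subplane of order $q$.
We obtain a set $X$ of points and a set $Y$ of lines, each of size at least $cq^2$ with $c>0$ independent of $q$, such that either all pairs or no pairs are incident.
For large $q$ the first case is impossible.
The incidence matrix of the subplane has singular values $q+1$ and $\sqrt{q}$, so in the second case $(q+1)|X||Y|/(q^2+q+1) \leq \sqrt{q|X||Y|}$.
This gives $|X||Y| \leq q(q+1)^2$, which also fails for large $q$.
\end{exmp}

\section{Proof of Theorem \ref{thm:main}: General properties}
\label{sec:general}

In this section, $(W,S)$ is a Coxeter system with countable $S$ and arbitrary labels.

\subsection{From Gram matrices to representations}

The action of $W$ on $U$ modulo the radical of $B$ need not be faithful.
One additional coordinate repairs this, and also gives discreteness:
\begin{prop}
\label{prop:realization}
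If $S$ has a Gram matrix $B$ of finite rank $r$, then $W$ is a discrete reflection group in dimension $r+1$.
If moreover $B$ has integer entries, then $W$ embeds in $\GL_{r+1}(\mathbb{Z})$.
\end{prop}
\begin{proof}
Identify the quotient of $U$ by the radical of $B$ with $\mathbb{R}^r$.
Let $a_s$ be the image of $\alpha_s$, and let $\langle \,,\, \rangle$ be the induced nondegenerate form.
Extend the form to $\mathbb{R}^{r+1}=\mathbb{R}^r \oplus \mathbb{R}$ so that the last summand is its radical.
Choose integers $h_s>\|a_s\|$, where $\|\cdot\|$ is the Euclidean norm, and put
\[
\beta_s:=(a_s,h_s) \,,\qquad s \cdot x:=x-2\langle \beta_s,x \rangle \beta_s \quad (x \in \mathbb{R}^{r+1}) \enspace.
\]
Each $s$ acts as a reflection, since $\langle \beta_s,\beta_s \rangle=1$.
Let $W$ act on $U \oplus \mathbb{R}$, trivially on the second summand.
The linear map $U \oplus \mathbb{R} \to \mathbb{R}^{r+1}$ with $\alpha_s \mapsto \beta_s$ and $1 \mapsto (0,1)$ is surjective and commutes with each $s$.
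Therefore the formula above defines an action of $W$.

Let $h$ be the last coordinate function, and let $w \neq 1$.
By Proposition \ref{prop:roots}, there is an $s \in S$ with $h(w \cdot \beta_s)<0$.
Then
\[
|(h-h \circ w)(\beta_s)|>h_s>\|\beta_s\|/\sqrt{2} \enspace,
\]
so $\|h-h \circ w\|>1/\sqrt{2}$.
Hence the action is faithful and has discrete image.

Suppose that $B$ has integer entries, and let $L$ be the group generated by the $a_s$.
It contains a basis of $\mathbb{R}^r$, and all its elements have integer products with that basis, so $L$ is a lattice.
The lattice $L \oplus \mathbb{Z}$ is preserved by every $s \in S$, which proves the second claim.
\end{proof}

\subsection{Construction of Gram matrices}

The next lemma separates the two requirements on a Gram matrix:
\begin{lem}
\label{lem:scaling}
Let $B'$ and $f$ be real symmetric kernels on $S$.
Suppose that $B'(s,t)=-\cos(\pi/m(s,t))$ and $f(s,t)=0$ whenever $m(s,t)<\infty$ (including the case $s=t$), and that $f(s,t)>0$ whenever $m(s,t)=\infty$.
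Then $S$ has a Gram matrix of rank at most $\rk B'+\rk f$.
\end{lem}
\begin{proof}
Enumerate $S$ as $s_1,s_2,\dots$.
For each $j$, choose $\tau_j \geq 1$ such that $\tau_j f(s_i,s_j) \geq B'(s_i,s_j)+1$ for the finitely many $i<j$ with $m(s_i,s_j)=\infty$.
Then
\[
B(s_i,s_j):=B'(s_i,s_j)-\tau_i\tau_j f(s_i,s_j)
\]
is a Gram matrix with the required bound on the rank.
\end{proof}

On a sparse graph, arbitrary values can be interpolated in bounded rank:
\begin{lem}
\label{lem:interpolation}
Let $\Delta$ be a countable graph of density at most an integer $d$.
\begin{enumerate}
\item Every symmetric function $c \colon E^{+}(\Delta) \to \mathbb{R}$ extends to a real symmetric kernel of rank at most $2(d+1)^2$.
\item There is a symmetric kernel $f_\Delta$ of rank at most $4(d+1)^2$ whose values are nonnegative integers and whose zero set is $E^{+}(\Delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
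Orient $\Delta$ as in Lemma \ref{lem:orientation}, and let $O(v)$ be the set of ends of the edges leaving $v$.
Assign distinct integers $x_v$ to the vertices, and put $p_v(X):=\prod_{w \in O(v)}(X-x_w)$.
Then $p_v(x_w)=0$ if and only if $w \in O(v)$.
In particular $p_v(x_v) \neq 0$, and $p_w(x_v) \neq 0$ for $w \in O(v)$.
Hence there is a polynomial $q_v$ of degree at most $d$ with
\[
q_v(x_v)=\frac{c(v,v)}{2p_v(x_v)} \,,\qquad q_v(x_w)=\frac{c(v,w)}{p_w(x_v)} \quad (w \in O(v)) \enspace.
\]
The symmetric kernel $q_v(x_w)p_w(x_v)+q_w(x_v)p_v(x_w)$ extends $c$, and the kernel
\[
f_\Delta(v,w):=(x_v-x_w)^2\,p_v(x_w)^2\,p_w(x_v)^2
\]
has zero set $E^{+}(\Delta)$.

To bound the ranks, let $P_v=\sum_i P_{v,i}X^i$ and $Q_w=\sum_j Q_{w,j}X^j$ be polynomials of degree at most $k$.
Then the kernel
\[
P_v(x_w)Q_w(x_v)=\sum_{i,j=0}^{k}\bigl(P_{v,i}\,x_v^j\bigr)\bigl(Q_{w,j}\,x_w^i\bigr)
\]
has rank at most $(k+1)^2$.
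The case $k=d$ gives the first bound.
For the second one, note that $f_\Delta(v,w)=-P_v(x_w)P_w(x_v)$ for $P_v=(X-x_v)p_v^2$, which has degree at most $2d+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The almost bounded case}
\label{sec:special}

We now use the assumption on the labels.
The essential step is the following:
\begin{prop}
\label{prop:key}
For all integers $n,M \geq 1$ and $d \geq 0$, there is an integer $r(n,M,d)$ with the following property.
Let $S$ be countable, let $\Gamma_{>M}$ have density at most $d$, and let $\rho \colon W \to \GL_n(K)$ be as in condition \ref{it:pairs} of Theorem \ref{thm:main}.
Then $S$ has a Gram matrix of rank at most $r(n,M,d)$.
\end{prop}
\begin{proof}
The entries of the matrices $\rho(s)$ generate a countable field, so we may assume that $K=\mathbb{C}$.
Put $\mu:=M!$, and let $E_0$ be the set of pairs $(s,t)$ for which $m(s,t)$ is finite and divides $\mu$; it contains the diagonal.
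Let $\Delta$ be the graph on $S$ formed by the remaining pairs with finite label.
It is a subgraph of $\Gamma_{>M}$, so its density is at most $d$.
We proceed in three steps.

\textbf{Step 1.}
Let $\|\cdot\|^2$ denote the sum of the squared absolute values of the entries of a matrix, and put
\[
f_0(s,t):=\|(\rho(s)\rho(t))^{\mu}-1\|^2+\|(\rho(t)\rho(s))^{\mu}-1\|^2 \enspace.
\]
This kernel is symmetric and nonnegative.
Since $\rho(st)$ has order $m(s,t)$, its zero set is $E_0$.
It is a polynomial, depending only on $n$ and $\mu$, in the real and imaginary parts of the entries of $\rho(s)$ and $\rho(t)$.
By \eqref{eq:poly}, its rank is bounded in terms of $n$ and $\mu$.

\textbf{Step 2.}
Identify the monic complex polynomials of degree $n$ with the points of $\mathbb{R}^{2n}$ by means of their coefficients.
Those whose roots are all $\mu$-th roots of unity form a finite set $Z$.
For $\chi \in Z$, let $k(\chi)$ be the least common multiple of the orders of the roots of $\chi$.
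Since $Z$ is finite, there is a real polynomial $P$ on $\mathbb{R}^{2n}$, depending only on $n$ and $\mu$, with $P(\chi)=-\cos(\pi/k(\chi))$ for all $\chi \in Z$.

Let $\chi_{s,t}$ be the characteristic polynomial of $\rho(s)\rho(t)$, and put $B_0(s,t):=P(\chi_{s,t})$.
The kernel $B_0$ is symmetric because $\chi_{s,t}=\chi_{t,s}$, and by \eqref{eq:poly} its rank is bounded in terms of $n$ and $\mu$.
If $(s,t) \in E_0$, then $\rho(st)$ is diagonalizable of order $m(s,t)$, so $\chi_{s,t} \in Z$ and $k(\chi_{s,t})=m(s,t)$.
Thus $B_0(s,t)=-\cos(\pi/m(s,t))$ on $E_0$.

\textbf{Step 3.}
Note that $f_0$ does not vanish on the edges of $\Delta$.
By Lemma \ref{lem:interpolation}, there is a symmetric kernel $B_1$ of rank at most $2(d+1)^2$ with
\[
B_1(s,t)=\frac{-\cos(\pi/m(s,t))-B_0(s,t)}{f_0(s,t)} \quad \mbox{for } (s,t) \in E(\Delta) \enspace.
\]
Put $B':=B_0+f_0B_1$ and $f:=f_0f_\Delta$.
The set of pairs with finite label is $E_0 \cup E(\Delta)$.
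On this set $B'(s,t)=-\cos(\pi/m(s,t))$, and this set is exactly the zero set of the nonnegative kernel $f$.
The ranks of $B'$ and $f$ are bounded in terms of $n$, $M$ and $d$, so Lemma \ref{lem:scaling} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \ref{it:linear} implies condition \ref{it:pairs}, since $st$ has order $m(s,t)$ in $W$.
Condition \ref{it:pairs} implies condition \ref{it:local} by Proposition \ref{prop:key}, applied to the finite subsets of $S$ with the same $n$, $M$ and $d$.
If condition \ref{it:local} holds, then $W_I$ embeds in $\GL_{r+1}(\mathbb{R})$ for every finite $I$ by Proposition \ref{prop:realization}, and Lemma \ref{lem:Malcev} gives condition \ref{it:linear}.
If $S$ is countable, then condition \ref{it:pairs} implies condition \ref{it:Gram} by Proposition \ref{prop:key}, condition \ref{it:Gram} implies condition \ref{it:discrete} by Proposition \ref{prop:realization}, and condition \ref{it:discrete} clearly implies condition \ref{it:linear}.
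\end{proof}

\section{Proof of Theorem \ref{thm:RA}}
\label{sec:RA}

Let $\Gamma$ be a graph with vertex set $V$.
We first restate one of the conditions of the theorem:
\begin{lem}
\label{lem:ef}
The set $E(\Gamma)$ is $p$-algebraic if and only if, over some field of characteristic $p$, there are kernels $e$ and $f$ of finite rank such that $f$ has zero set $E^{+}(\Gamma)$, while $e$ vanishes on $E(\Gamma)$ and equals $1$ on the diagonal.
\end{lem}
\begin{proof}
If $g$ has finite rank and zero set $E(\Gamma)$, take $e(v,w)=g(v,w)/g(v,v)$ and $f(v,w)=(x_v-x_w)g(v,w)$, where the $x_v$ are new indeterminates.
Conversely, for a new indeterminate $z$, the kernel $e+zf$ has zero set $E(\Gamma)$.
\end{proof}

\subsection{Construction of representations}

Over a general field, the positivity of roots is not available, and we use transcendental parameters instead.
This is a standard device in linearity proofs (see e.g., \cite{Sha,BN}).
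Here we attach only one parameter to each vertex, which keeps the rank finite.
\begin{prop}
\label{prop:graphproduct}
Let $K$ be a field and $\varepsilon \in \{0,1\}$.
Let $e$ and $f$ be kernels of finite rank on $V$ over $K$ such that $f$ has zero set $E^{+}(\Gamma)$, while $e$ vanishes on $E(\Gamma)$ and equals $\varepsilon$ on the diagonal.
For each $v \in V$, let $G_v$ be a subgroup of $(K,+)$ if $\varepsilon=0$, and of $K^{\times}$ if $\varepsilon=1$.
Then the graph product of the $G_v$ over $\Gamma$ embeds in $\GL_{r+2}(K')$, where $r=\rk e+\rk f$ and $K'$ is an extension of $K$.
\end{prop}
\begin{proof}
Let $K'$ be the field of rational functions over $K$ in indeterminates $t_v$ ($v \in V$), and put
\[
A(v,w):=e(v,w)+t_vt_wf(v,w) \enspace.
\]
Since $\rk A \leq r$, we can write $A(v,w)=\varphi_v(u_w)$ with vectors $u_w \in K'^{\,r}$ and linear forms $\varphi_v$.
Extend $\varphi_v$ to $K'^{\,r} \oplus K'x \oplus K'y$ by $\varphi_v(x)=t_v$ and $\varphi_v(y)=0$, and define an endomorphism $N_v$ of this space by
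\[
N_v(z):=\varphi_v(z)(u_v+t_vy) \enspace.
\]
Then $N_v^2=\varepsilon N_v$, and $N_vN_w=0$ if $v$ and $w$ are adjacent.
For $g \in G_v$, put $c(g):=g$ if $\varepsilon=0$ and $c(g):=g-1$ if $\varepsilon=1$.
The maps $g \mapsto 1+c(g)N_v$ are homomorphisms on the groups $G_v$, and together they define a representation of the graph product.
Note that $c(g) \neq 0$ for nontrivial $g$.

Let $g$ be a nontrivial element of the graph product.
Write $g=g_1 \cdots g_\ell$ with nontrivial $g_i \in G_{v_i}$ and with $\ell$ minimal.
The coefficient of $y$ in $g \cdot x$ is the sum, over the nonempty subsets $D=\{i_1<\dots<i_k\}$ of $\{1,\dots,\ell\}$, of the polynomials
\[
T_D:=c(g_{i_1}) \cdots c(g_{i_k})\; t_{v_{i_1}}A(v_{i_1},v_{i_2}) \cdots A(v_{i_{k-1}},v_{i_k})\,t_{v_{i_k}} \enspace.
\]
It suffices to show that this sum is not zero.
Every monomial occurring in $T_D$ divides $t^D:=\prod_{i \in D}t_{v_i}^2$, and the coefficient of $t^D$ in $T_D$ is
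\begin{equation}
\label{eq:leading}
c(g_{i_1}) \cdots c(g_{i_k})\, f(v_{i_1},v_{i_2}) \cdots f(v_{i_{k-1}},v_{i_k}) \enspace.
\end{equation}

Let $\prec$ be the partial order on $\{1,\dots,\ell\}$ generated by the pairs $i<j$ for which $v_i$ and $v_j$ are equal or not adjacent; this is the heap of the word in the sense of Viennot \cite{Vie}.
If $T_D \neq 0$, then $D$ is a chain.
Suppose that $j$ covers $i$.
Then $v_i$ and $v_j$ are not adjacent.
They are not equal either: otherwise $v_k$ would be adjacent to $v_i$ for all $i<k<j$, and we could merge $g_i$ with $g_j$, contrary to the minimality of $\ell$.
Thus $f(v_i,v_j) \neq 0$.
Consequently, \eqref{eq:leading} is nonzero for every maximal chain $D$.

Let $w_1,\dots,w_q$ be the distinct vertices among the $v_i$.
Put $C_0:=\emptyset$, and obtain $C_a$ from $C_{a-1}$ by adding all the indices $i$ with $v_i=w_a$ that are comparable with every element of $C_{a-1}$.
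Indices carrying the same vertex are comparable, so $C:=C_q$ is a chain.
It is maximal, since an index comparable with all of $C$ is added at the step belonging to its vertex.
Hence $t^C$ occurs in $T_C$.

Suppose that $t^C$ occurs in $T_D$.
Then $D$ is a chain, and for each $a$ it has at least as many indices carrying $w_a$ as $C$ has.
Assume inductively that $C_{a-1} \subseteq D$.
The indices in $D$ carrying $w_a$ are comparable with all of $C_{a-1}$, so they belong to $C_a \smallsetminus C_{a-1}$, and by counting they exhaust this set.
It follows that $D=C$.
Therefore the monomial $t^C$ is not cancelled, and $g$ acts nontrivially.
\end{proof}

This proves that all the conditions in Theorem \ref{thm:RA} are sufficient.
Indeed, if $E^{+}(\Gamma)$ is $p$-algebraic, we take $\varepsilon=0$ and $e=0$.
The group $(K,+)$ contains $\mathbb{Z}$ if $p=0$ and $\mathbb{Z}/2\mathbb{Z}$ if $p=2$, which gives the linearity of $A_\Gamma$ and of $W_\Gamma$ respectively, as well as the bound $n \leq r+2$.
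If $E(\Gamma)$ is $p$-algebraic and $p \neq 2$, we use Lemma \ref{lem:ef} and take $\varepsilon=1$ and $G_v=\{\pm 1\}$.
If $E(\overline{\Gamma})$ is $p$-algebraic, we argue in the same way on $\overline{\Gamma}$, after enlarging $K$ so that $K^{\times}$ contains free abelian groups of the required ranks.

\subsection{Necessity of the conditions}

Let $\rho$ be a faithful representation of $W_\Gamma$ or of $A_\Gamma$ in $\GL_n(K)$, where $K$ has characteristic $p$.
We may assume that $K$ is algebraically closed.
Let $C$ be an $n \times n$ matrix of new indeterminates, and put
\[
f(v,w):=\tr\bigl(C(\rho(v)\rho(w)-\rho(w)\rho(v))\bigr) \enspace.
\]
The zero set of $f$ is $E^{+}(\Gamma)$.
Since $f$ is bilinear in $\rho(v)$ and $\rho(w)$, its rank is at most $n^2$.
This settles the case of $W_\Gamma$ with $p=2$, the case of $A_\Gamma$ with $p=0$, and the bound $\sqrt{r} \leq n$.
In the two remaining cases, it suffices to find a kernel $e$ as in Lemma \ref{lem:ef}.

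Consider $W_\Gamma$ with $p \neq 2$.
Put $e(v,w):=2^{-n}\det(1+\rho(v)\rho(w))$.
This kernel has finite rank by \eqref{eq:poly}, and equals $1$ on the diagonal.
If $v$ and $w$ are adjacent, then $\rho(vw)$ has order $2$ and hence has the eigenvalue $-1$, so $e(v,w)=0$.

Consider $A_\Gamma$ with $p \neq 0$.
Let $q \geq n$ be a power of $p$, so that every $\rho(v)^q$ is diagonalizable.
List its spectral projections as $P_{v,1},\dots,P_{v,n}$, with repetitions if necessary.
Put $\delta(P,Q):=\det(1-(P-Q)^2)$; for commuting projections, this is $1$ if $P=Q$ and $0$ otherwise.
The kernel
\[
e(v,w):=\prod_{i=1}^{n}\Bigl(1-\prod_{j=1}^{n}\bigl(1-\delta(P_{v,i},P_{w,j})\bigr)\Bigr)
\]
has finite rank by \eqref{eq:poly}, and equals $1$ on the diagonal.
Let $v$ and $w$ be adjacent vertices of $\overline{\Gamma}$, and suppose that $e(v,w) \neq 0$.
Their spectral projections commute, so every $P_{v,i}$ is one of the $P_{w,j}$.
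Then $\rho(v)^q$ and $\rho(w)^q$ have the same eigenspaces, and hence the same centralizer.
This means that $v$ and $w$ are twins in $\Gamma$, a contradiction.
Thus $e$ vanishes on $E(\overline{\Gamma})$, and the proof of Theorem \ref{thm:RA} is complete.

\section{Proof of Theorem \ref{thm:density}}
\label{sec:density}

The first assertion of the theorem follows from its two parts together with Lemma \ref{lem:Malcev}.

\subsection{Graphs of finite density}

Let $\Gamma$ be as in part \ref{it:sparse}.
For any labels on its edges, Lemmas \ref{lem:interpolation} and \ref{lem:scaling} give a Gram matrix of rank at most $6(d+1)^2$.
The claim on discrete reflection groups now follows from Proposition \ref{prop:realization}.

Let $\widehat{W}$ be the graph product over $\Gamma$ of infinite dihedral groups $\langle s_{v,0},s_{v,1} \rangle$.
It is a right-angled Coxeter group with generators $s_{v,i}$.
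By the normal form theorem for graph products (see e.g., \cite{HW}), the elements $s_{v,0}$ generate a copy of $W_\Gamma$, and the elements $s_{v,0}s_{v,1}$ generate a copy of $A_\Gamma$.
Colour $\Gamma$ as in Lemma \ref{lem:orientation}, and let $e(v,w)$ be $1$ if $v$ and $w$ have the same colour and $0$ otherwise.
Put
\[
B(s_{v,i},s_{w,j}):=(-1)^{i+j}e(v,w)-2f_\Gamma(v,w) \enspace,
\]
with $f_\Gamma$ as in Lemma \ref{lem:interpolation}.
This integer is $(-1)^{i+j}$ if $v=w$, is $0$ if $v$ and $w$ are adjacent, and is at most $-1$ otherwise.
Thus $B$ is an integral Gram matrix of rank at most $2d+1+4(d+1)^2=N-1$.
By Proposition \ref{prop:realization}, $\widehat{W}$ embeds in $\GL_N(\mathbb{Z})$.

\subsection{Graphs of infinite density}

For each characteristic $p$, fix an algebraically closed field $\Omega_p$ of infinite transcendence degree over its prime field.
It contains a copy of every finitely generated field of characteristic $p$.
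\begin{lem}
\label{lem:counting}
Fix $n \geq 1$ and $p$.
Let $H$ be a finite graph with $a \geq 1$ vertices and $k \geq 5n^2a$ edges.
Then the edges of $H$ can be labelled by $2$ and $3$ so that the resulting Coxeter group does not embed in $\GL_n$ over any field of characteristic $p$.
\end{lem}
\begin{proof}
Suppose not, and choose a faithful representation $\rho$ in $\GL_n(\Omega_p)$ for each of the $2^k$ labellings.
For an edge $\{v,w\}$, the matrix $\rho(v)\rho(w)-\rho(w)\rho(v)$ is zero exactly when the label is $2$.
Since $\Omega_p$ is infinite, there is a linear form $\lambda$ on matrices which vanishes on none of the finitely many nonzero matrices arising in this way.
Let $X_v$ be matrices of indeterminates.
Then the $k$ quadratic polynomials $\lambda(X_vX_w-X_wX_v)$, in $\nu=n^2a$ variables, have $2^k$ different zero patterns.
With $x:=k/\nu \geq 5$, Theorem \ref{thm:RBG} gives
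\[
2^{x\nu} \leq \binom{2k+\nu}{\nu} \leq \bigl(\mathrm{e}(2x+1)\bigr)^{\nu} \enspace.
\]
This is false, since $2^x>\mathrm{e}(2x+1)$ for $x \geq 5$.
\end{proof}

Let $\Gamma$ have infinite density.
The removal of one vertex lowers the density by at most $1$.
Hence we can choose, for the countably many pairs $(n,p)$, pairwise disjoint finite induced subgraphs $H_{n,p}$ which satisfy the hypothesis of Lemma \ref{lem:counting}.
Label each of them as in the lemma, and give the label $2$ to all other edges of $\Gamma$.
The resulting Coxeter group contains those of all the $H_{n,p}$, so it is not linear over any field.
This proves part \ref{it:dense}.

\section{A counterexample for general labels}
\label{sec:counter}

Here we show that the implication from condition \ref{it:linear} to condition \ref{it:local} in Theorem \ref{thm:main} fails if $(W,S)$ is not assumed to be almost bounded.

Let $p_1,p_2,\dots$ and $q_1,q_2,\dots$ be pairwise distinct odd primes.
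Let $S$ consist of generators $a_i$ and $b_j$ ($i,j \geq 1$) with $m(a_i,b_j)=2p_iq_j$, all other pairs of distinct generators having label $\infty$.
\begin{prop}
\label{prop:counter}
This group $W$ embeds in some $\GL_n(\mathbb{R})$, but the finite subsets of $S$ do not have Gram matrices of bounded rank.
\end{prop}
\begin{proof}
For the second claim, it suffices to show that the matrix $(\cos(\pi/(2p_iq_j)))_{i,j}$ has infinite rank.
A linear relation among its rows gives an entire function $\sum_i \lambda_i\cos(\pi z/(2p_i))$ which vanishes at all the points $1/q_j$, and hence identically.
The frequencies are distinct, so all the $\lambda_i$ are zero.

For the first claim, let $\widetilde{W}$ be the Coxeter group with generators $a_i',a_i'',b_j',b_j''$ and labels
\begin{gather*}
m(a_i',b_j')=2p_i \,,\qquad m(a_i'',b_j'')=2q_j \,,\\
m(a_i',a_i'')=m(b_j',b_j'')=m(a_i',b_j'')=m(a_i'',b_j')=2 \enspace,
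\end{gather*}
all other pairs of distinct generators having label $\infty$.
We define kernels $B'$ and $f$ on these generators.
On a pair consisting of an $a$ and a $b$, let $B'$ be the prescribed value $-\cos(\pi/m)$, and let $f=0$.
On two $a$'s or two $b$'s, with subscripts $i$ and $k$, let $B'$ be $1$ if they have the same number of dashes and $0$ otherwise, and let $f=(i-k)^2$.
Each label between an $a$ and a $b$ depends on at most one of the two subscripts, so both kernels have finite rank.
By Lemma \ref{lem:scaling} and Proposition \ref{prop:realization}, $\widetilde{W}$ embeds in some $\GL_n(\mathbb{R})$.

Since $\mathrm{lcm}(2p_i,2q_j)=2p_iq_j$, there is a homomorphism $\iota \colon W \to \widetilde{W}$ with $\iota(a_i)=a_i'a_i''$ and $\iota(b_j)=b_j'b_j''$.
We show that it is injective.
Put $A_i:=\langle a_i \rangle$, $B_j:=\langle b_j \rangle$ and $D_{ij}:=\langle A_i,B_j \rangle$.
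Let $X$ be the square complex whose vertices are the left cosets in $W$ of these subgroups and of the trivial subgroup, and whose squares are the $(\{g\},gA_i,gD_{ij},gB_j)$ for $g \in W$.
Define $\widetilde{X}$ in the same way from the subgroups $\widetilde{A}_i:=\langle a_i',a_i'' \rangle$, $\widetilde{B}_j:=\langle b_j',b_j'' \rangle$ and $\widetilde{D}_{ij}:=\langle \widetilde{A}_i,\widetilde{B}_j \rangle$ of $\widetilde{W}$.
Each of the two groups is the direct limit of the listed subgroups, so $X$ and $\widetilde{X}$ are simply connected \cite[Chapter II.12]{BH}.
The homomorphism $\iota$ induces an equivariant map $X \to \widetilde{X}$, whose effect on the vertex links is as follows.
\begin{itemize}
\item At a coset of the trivial subgroup, both links are the complete bipartite graph on the indices $i$ and the indices $j$, and the map is an isomorphism.
\item At $A_i$, the link is the complete bipartite graph on the elements of $A_i$ and the indices $j$.
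It maps isomorphically onto an induced subgraph of the corresponding graph for $\widetilde{A}_i$.
The same holds at $B_j$.
\item At $D_{ij}$, the link is the cycle $\mathbb{Z}/4p_iq_j\mathbb{Z}$.
The group $\widetilde{D}_{ij}$ is the product of two dihedral groups of orders $4p_i$ and $4q_j$.
Hence the link at $\widetilde{D}_{ij}$ has as vertices the pairs $(x,y) \in \mathbb{Z}/4p_i\mathbb{Z} \times \mathbb{Z}/4q_j\mathbb{Z}$ with $x \equiv y \pmod 2$, and $(x,y)$ is joined to the four vertices $(x \pm 1,y \pm 1)$.
The map is $k \mapsto (k,k)$.
It is injective, and its image consists of the pairs with $x \equiv y \pmod 4$.
This image does not contain $(k+1,k-1)$ or $(k-1,k+1)$, so the cycle is again an induced subgraph.
\end{itemize}
All the links are simple bipartite graphs, so $X$ and $\widetilde{X}$ are CAT(0) by the link condition \cite[Chapter II.5]{BH}.
Since the links embed as induced subgraphs, the map $X \to \widetilde{X}$ is a local isometry, and therefore it is injective \cite[Proposition II.4.14]{BH}.
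Its restriction to the cosets of the trivial subgroup is $\iota$.
Hence $W$ embeds in $\widetilde{W}$, which completes the proof.
\end{proof}

\end{document}
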